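\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fw}{\mathfrak w}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ind}{Ind}
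\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Exactness of $L^p$-crossed products]
{Exactness of $L^p$-crossed products for simple Lie groups and free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the crossed product functor which Kaliszewski, Landstad and Quigg
attach to the $L^p$-representations of a group $G$, for $2<p<\infty$. If $G$ is
a connected non-compact simple Lie group with finite center, the functor is
exact precisely when $G$ is locally isomorphic to $SL(2,\R)$ or $SL(2,\C)$. If
$G$ is a discrete group containing a non-abelian free group, it is never exact.
This answers a question of Buss, Echterhoff and Willett. For Lie groups the
obstruction is a complementary series of a subgroup which appears in a limit of
tensor products. Exactness in the two remaining cases comes from the
pseudodifferential extension of $C^*(G)$.
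\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper goes back to Brown--Guentner \cite{BG} and
Kaliszewski--Landstad--Quigg \cite{KLQ1}. Let $G$ be a locally compact group
and $2\le p\le\infty$. The unitary representations with sufficiently many
matrix coefficients in $L^p(G)$ define a $C^*$-algebra between $C^*(G)$ and
$C^*_r(G)$, whose dual is an ideal $E_p$ of the Fourier--Stieltjes algebra
$B(G)$. These ideals are pairwise distinct for free groups \cite{Ok}, for
$SL(2,\R)$ \cite{Wi}, and for $SO_0(r,1)$ and $SU(r,1)$ \cite{SW,LS}. In
\cite{KLQ1} a crossed product $A\mapsto A\rtimes_EG$ is attached to $E=E_p$,
and more generally to every \emph{large} ideal $E$ of $B(G)$, that is, every
non-zero, translation invariant, weak$^*$-closed ideal.

Baum--Guentner--Willett \cite{BGW} reformulated the Baum--Connes conjecture by
means of crossed product functors which are exact and Morita compatible. They
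showed that $\rtimes_E$ always has the second property, and raised the problem
of deciding when it has the first. Nothing was known there beyond the maximal
and the reduced crossed product; see also \cite{KLQ3}.
Buss--Echterhoff--Willett \cite[\S9]{BEW} then asked whether, for an exact group
$G$, all the functors $\rtimes_{E_p}$, or even all the functors $\rtimes_E$, are
exact.

\medskip
We answer this question for simple Lie groups and for free groups, all of which
are exact \cite{KW}. Let $2<p<\infty$. For a connected non-compact simple Lie
group with finite center, $\rtimes_{E_p}$ is exact if and only if the Lie
algebra is $\mathfrak{sl}(2,\R)$ or $\mathfrak{sl}(2,\C)$, and in these two cases
every $\rtimes_E$ is exact. This is Theorem \ref{main}. For a discrete group
containing a non-abelian free group, $\rtimes_{E_p}$ is not exact (Theorem
\ref{free}). Nevertheless each non-abelian free group of finite rank has a
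continuum of large ideals whose functors are exact (Corollary \ref{continuum}).

\medskip
The idea of the proof is as follows. We construct an equivariant surjection
$q\colon A\to B$, covariant representations $(\pi_n,V_n)$ of $A$, and
$L^p$-representations $\sigma_n$, such that vector functionals $\omega_n$ of
$V_n\otimes\sigma_n$ converge to a functional $\omega$ of a covariant
representation of $B$. If $E=E_p$ gives an exact functor, the right-hand arrow
in the diagram
\[
\begin{CD}
A\rtimes_EG @>{q}>> B\rtimes_EG\\
@V{(\omega_n)}VV @VV{\omega}V\\
\{\text{convergent sequences}\} @>{\lim}>> \C
\end{CD}
\]
is well defined and bounded. Typically $B=C_0(G/L)$, where $G/L$ is a coadjoint
orbit with non-amenable stabilizer, and the limit is induced from a
representation $b$ of $L$. Boundedness of $\omega$ forces $b$ to decay as fast
as the restrictions to $L$ of the $L^p$-representations of $G$. But part of the
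decay of $\sigma_n$ is lost in the limit, and we can arrange that $b$ is built
from a complementary series which decays more slowly. The convergence itself is
a form of Berezin's correspondence principle \cite{Be}, and $A$ is a version of
Rieffel's deformation of $C_0(\fg^*)$ \cite{Ri}.

For $\mathfrak{sl}(2,\R)$ and $\mathfrak{sl}(2,\C)$ every line in $\fg^*$ has an
amenable stabilizer. We use this to identify $\rtimes_E$ with one of the exact
functors obtained in \cite{BGW} by tensoring with a fixed unital $G$-algebra.
Free groups are treated in the last section, where finite quotients take the
place of coadjoint orbits, as in Wassermann's proof \cite{Wa} that $C^*(F_2)$
is not exact.

Ruan--Wiersma \cite{RW} proved that the $\ell^p$-completions of the group algebra
of $F_2$ are not exact $C^*$-algebras for $p>2$. That is a statement on minimal
tensor products, and the case $p=\infty$ shows that it does not decide our
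question. A different family of crossed product functors, defined by
$\ell^p$-pseudofunctions, has recently been studied in \cite{KSSS}.

\section{Crossed products defined by $L^p$-representations and spherical
functions of rank one subgroups}

We begin with notation and some standard facts. Groups are locally compact and
second countable, and their representations are unitary. A $G$-algebra is a
$C^*$-algebra with a continuous action of $G$. For a large ideal $E$ let
$C^*_E(G)$ be the quotient of $C^*(G)$ whose dual is $E$, and call its
representations $E$-representations. The algebra $A\rtimes_EG$ is the completion
of $C_c(G,A)$ in the norm
\begin{equation}\label{norm}
\|x\|_E=\sup\|(\pi\otimes1)\rtimes(V\otimes\sigma)(x)\|,
\end{equation}
where $(\pi,V)$ runs over the covariant representations of $A$ and $\sigma$ over
the $E$-representations. This norm dominates the reduced norm, and
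$I\rtimes_EG$ is an ideal in $A\rtimes_EG$ for every invariant ideal $I$
\cite{BEW}. We say that $E$ is \emph{exact} if $I\rtimes_EG$ is always the
kernel of $A\rtimes_EG\to(A/I)\rtimes_EG$.

Let $G$ be unimodular and let $E_p$ be the weak$^*$-closure of
$B(G)\cap L^p(G)$. We call $\sigma$ an \emph{$L^p$-representation} if there are
dense subspaces $\cD,\cD'$ with $\la\sigma(\cdot)\xi,\eta\ra\in L^p(G)$ for
$\xi\in\cD$, $\eta\in\cD'$. Every element of $B(G)$ is a matrix coefficient of
two cyclic vectors. Hence for $E=E_p$ it suffices to take $L^p$-representations
in \eqref{norm}. The convention of \cite{BG} requires $\cD=\cD'$ and gives a
possibly smaller ideal; see \cite{KLQ4}. All the $L^p$-representations that we
construct have $\cD=\cD'$, so our theorems hold with either convention.

\begin{definition}
A covariant representation $(\Pi,U)$ of a $G$-algebra $B$ is a \emph{limit of the
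tensor products $V_n\otimes\sigma_n$} if there are an equivariant surjection
$q\colon A\to B$ and covariant representations $(\pi_n,V_n)$ of $A$ with the
following property. For each $\xi$ in a dense set there is a bounded sequence
$(\xi_n)$ such that
\begin{equation}\label{limit}
\lim_{n\to\infty}\la(\pi_n(a)V_n(g)\otimes\sigma_n(g))\xi_n,\xi_n\ra
=\la\Pi(q(a))U(g)\xi,\xi\ra,\quad a\in A,\ g\in G.
\end{equation}
\end{definition}

\begin{lemma}\label{criterion}
If $E$ is exact and the $\sigma_n$ are $E$-representations, then such a limit
defines a representation of $B\rtimes_EG$.
\end{lemma}

\begin{proof}
By dominated convergence, $x\mapsto\la(\Pi\rtimes U)(q\circ x)\xi,\xi\ra$ is
bounded on $C_c(G,A)$ for the norm \eqref{norm}. It vanishes on
$C_c(G,\ker q)$, so by exactness it descends to $B\rtimes_EG$. This holds for a
dense set of $\xi$. Thus $\Pi\rtimes U$ annihilates the kernel of
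$B\rtimes_{\max}G\to B\rtimes_EG$.
\end{proof}

We shall twice use the following consequence of Stieltjes inversion.

\begin{lemma}\label{stieltjes}
Let $y$ be a bounded self-adjoint operator and $\cD,\cD'$ dense subspaces. Fix an
ellipse or circle with axis $[-c,c]$. Suppose that for $\xi\in\cD$ and
$\eta\in\cD'$ the function $\la(t-y)^{-1}\xi,\eta\ra$ extends holomorphically
from a neighborhood of $\infty$ to the exterior of this curve. Then $\|y\|\le c$.
\end{lemma}

Indeed, the complex spectral measure of $(\xi,\eta)$ then vanishes outside
$[-c,c]$.

\medskip
From now until the end of \S6, $G$ is a connected non-compact simple Lie group
with finite center. Let $\fg=\fk+\fp$ be a Cartan decomposition with involution
$\theta$, and let $(X,Y)=-\tr(\ad X\ad\theta Y)$. Let $S\subset G$ be a connected
$\theta$-stable simple subgroup of real rank one, and $K_S=K\cap S$. Fix a
non-zero $H_0\in\fs\cap\fp$ and put $g_t=\exp tH_0$. Denote by $2\rho_S$ and
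$2\rho_G$ the sums of the positive eigenvalues of $\ad H_0$ on $\fs$ and on
$\fg$, and set
\[
\mu_p=\frac{2\rho_G}{p}.
\]
Write the Iwasawa decomposition as $x\in K_S\,g_{H(x)}N_S$. The spherical
functions of $S$ are
\[
\varphi_\beta(x)=\int_{K_S}e^{-\beta H(x^{-1}k)}\,dk .
\]
For $t>0$ the value $\varphi_\beta(g_t)$ is strictly decreasing in
$\beta\in[0,\rho_S]$, and
\begin{equation}\label{spherical}
e^{-\beta t}\le\varphi_\beta(g_t)\le C_\beta e^{-\beta t},
\qquad t\ge0,\quad 0<\beta<\rho_S .
\end{equation}
If $\fs=\mathfrak{so}(k,1)$ or $\mathfrak{su}(k,1)$, then $\varphi_\beta$ is
positive definite for all $0<\beta<\rho_S$ \cite{Ko}. It defines the
complementary series $(\cC_\beta,S)$, whose $K_S$-finite coefficients are
$O(\varphi_\beta)$. See \cite{Kn} for these facts.

\begin{lemma}\label{decay}
An $L^p$-representation $\sigma$ of $G$ has dense subspaces of vectors $\xi$ and
$\eta$ such that $|\la\sigma(kg_tk')\xi,\eta\ra|\le C_{\xi,\eta}e^{-\mu_pt}$ for
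$k,k'\in K$ and $t\ge0$.
\end{lemma}

\begin{proof}
We use a volume estimate as in \cite{BK}. Let $\mathfrak b\subset\fg$ be a small
ball around $0$, and let $O$ be a compact neighborhood of $1$ with
$OO^{-1}\subset\exp\mathfrak b$. Take $\xi=\sigma(f)\xi_0$ and
$\eta=\sigma(f')\eta_0$, where $\xi_0\in\cD$, $\eta_0\in\cD'$, and $f,f'$ are
continuous with support in $O$. Then
\[
\la\sigma(g)\xi,\eta\ra=\int_G\la\sigma(z)\xi_0,\eta_0\ra k_g(z)\,dz,\qquad
k_g(z)=\int_G\overline{f'(y)}f(g^{-1}yz)\,dy .
\]
The norms $\|k_g\|_1$ are bounded. The map $\exp$ is injective on
$\Ad(G)\mathfrak b$, because $\ad X$ has small eigenvalues there. So for
$g=kg_tk'$,
\[
\|k_g\|_\infty\le C\vol(OO^{-1}\cap gOO^{-1}g^{-1})
\le C\vol(\mathfrak b\cap\Ad(g_t)\mathfrak b)\le Ce^{-2\rho_Gt}.
\]
Hence $\|k_g\|_{p/(p-1)}\le Ce^{-\mu_pt}$, and we apply H\"older's inequality.
\end{proof}

Let $L\supset S$ be a closed subgroup of $G$. Let $Y$ be a locally compact
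$G$-space, and $Y_0$ an open invariant subset with a continuous equivariant map
to $G/L$. A covariant representation $(\Pi,U)$ of $C_0(Y)$ gives a system of
imprimitivity over $G/L$ on the essential subspace of $C_0(Y_0)$. This system is
induced from a representation $b$ of $L$, which we call the \emph{fibre} of
$(\Pi,U)$.

\begin{proposition}\label{obstruction}
Suppose that $0<\beta<\min(\mu_p,\rho_S)$ and that the fibre has a $K_S$-fixed
vector $u$ with $\la b(g_t)u,u\ra\ge e^{-\beta t}$ for all $t\ge0$. Then
$(\Pi,U)$ does not define a representation of $C_0(Y)\rtimes_{E_p}G$.
\end{proposition}

\begin{proof}
Otherwise $(\Pi,U)$ is weakly contained in the family of all
$(\pi\otimes1,V\otimes\sigma)$ with $\sigma$ an $L^p$-representation. Weak
containment passes to the ideal $C_0(Y_0)\rtimes_{\max}G$, and then to
$C_0(G/L)\rtimes_{\max}G$, which maps to the multipliers of this ideal. By the
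imprimitivity theorem \cite{Wil}, induction is an equivalence between
representations of $L$ and of $C_0(G/L)\rtimes_{\max}G$, and it preserves weak
containment in both directions. Also
$(\Ind\tau)\otimes\sigma=\Ind(\tau\otimes\sigma|_L)$. So $b$ is weakly contained
in the family of the $\tau\otimes\sigma|_L$, where $\tau$ is any representation
of $L$. The same is true after restriction to $S$.

We now use the spectral radius argument of \cite{CHH}. Choose
$\beta<\beta'<\min(\mu_p,\rho_S)$ and a non-zero symmetric $f\ge0$ in
$C_c(K_S\backslash S/K_S)$. The transform
$\hat f(\beta)=\int_Sf\varphi_\beta$ turns convolution into multiplication. Put
$y=(\tau\otimes\sigma)(f)$. By Lemma \ref{decay} and \eqref{spherical},
\[
|\la y^j\xi,\eta\ra|\le C\int_Sf^{*j}\varphi_{\beta'}=C\hat f(\beta')^j
\]
for $\xi,\eta$ in dense subspaces. Lemma \ref{stieltjes} gives
$\|y\|\le\hat f(\beta')$, and therefore $\|b(f)\|\le\hat f(\beta')$. But
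$\la b(f)^ju,u\ra\ge C_\beta^{-1}\hat f(\beta)^j$ for all $j$, and
$\hat f(\beta)>\hat f(\beta')$. This is a contradiction.
\end{proof}

\section{Pseudodifferential operators and exactness for $SL(2,\R)$, $SL(2,\C)$
and their closed subgroups}

Let $E$ be a large ideal of $B(G)$ and $\Gamma\subset G$ a closed subgroup. Let
$E_\Gamma$ be the large ideal of $B(\Gamma)$ generated by $E|_\Gamma$, so that
$E_G=E$. The norm $\|x\|_{E_\Gamma}$ is given by \eqref{norm} with $\sigma$
running over the restrictions to $\Gamma$ of the $E$-representations of $G$.

\begin{theorem}\label{sl2}
If $\fg=\mathfrak{sl}(2,\R)$ or $\mathfrak{sl}(2,\C)$, then $E_\Gamma$ is exact
for every $E$ and every $\Gamma$.
\end{theorem}

\begin{proof}
Let $\Psi$ be the closure, in the multiplier algebra of $C^*(G)$, of the
invariant classical pseudodifferential operators of order $\le0$ with compactly
supported convolution kernel. The principal symbol gives an exact sequence
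\[
0\to C^*(G)\to\Psi\to C(\mathbb S)\to0,
\]
where $\mathbb S$ is the sphere of rays in $\fg^*$; see
\cite[Theorem 3.5]{DS} and \cite{Na}. Conjugation by $G$ preserves $\Psi$ and
induces the coadjoint action on $\mathbb S$. It is continuous in the symbol
topology, hence in norm. Let $\Psi_E$ be the image of $\Psi$ in the multiplier
algebra of $C_E^*(G)$. This is a unital $G$-algebra. We claim that for every
$\Gamma$-algebra $A$ and every $x\in C_c(\Gamma,A)$,
\begin{equation}\label{tensor}
\|x\|_{E_\Gamma}=\|x\otimes1\|_{(A\otimes_{\max}\Psi_E)\rtimes_{\max}\Gamma}.
\end{equation}

The inequality $\le$ holds because $(\pi\otimes\sigma,V\otimes\sigma|_\Gamma)$ is
covariant for $A\otimes_{\max}\Psi_E$. Conversely let $(\pi\times\kappa,U)$ be a
covariant representation of this algebra. It is a direct sum of two, one in which
$\kappa$ is non-degenerate on $C_E^*(G)$ and one in which $\kappa$ vanishes on
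$C^*_E(G)$.

In the first, $\kappa$ comes from an $E$-representation $\sigma$ commuting with
$\pi(A)$, and $U(h)\sigma(g)U(h)^{-1}=\sigma(hgh^{-1})$. Thus
$V(h)=\sigma(h)^{-1}U(h)$ commutes with $\sigma(G)$, and $(\pi,V)$ is a covariant
representation of $A$. Since $G$ is connected, $C_E^*(G)$ is nuclear \cite{Co}.
So $\pi\rtimes V$ and $\sigma$ define a representation of
$(A\rtimes_{\max}\Gamma)\otimes_{\min}C_E^*(G)$, which gives
$\|(\pi\rtimes U)(x)\|\le\|x\|_{E_\Gamma}$.

In the second, $\kappa$ is a representation of $C(\mathbb S)$. Identify $\fg^*$
with $\fg$. Then $\mathbb S$ maps equivariantly to the projective plane of $\fg$,
taken over $\R$ or $\C$ respectively. This plane has finitely many $G$-orbits, and
their stabilizers $R$ are virtually solvable. Splitting the spectral measure along
the orbits, we obtain covariant representations of the algebras
$A\otimes C_0(G/R)$. The action of $\Gamma$ on $G/R$ is amenable, so the maximal
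and reduced crossed products of these algebras coincide \cite{AD}. Thus
$\|(\pi\rtimes U)(x)\|$ is at most the reduced norm of $x$. This proves
\eqref{tensor}.

Exactness now follows as in \cite[\S5]{BGW}. Suppose that
$x\in A\rtimes_{E_\Gamma}\Gamma$ maps to zero in
$(A/I)\rtimes_{E_\Gamma}\Gamma$. Maximal tensor products and maximal crossed
products are exact, so $x\in(I\otimes_{\max}\Psi_E)\rtimes_{\max}\Gamma$. If
$(e_i)$ is an approximate unit of $I$, then $e_ix\to x$, and each $e_ix$ lies in
$I\rtimes_{E_\Gamma}\Gamma$.
\end{proof}

\begin{corollary}\label{continuum}
Let $\Gamma$ be a lattice in $G=SL(2,\R)$ or $SL(2,\C)$, for instance a
non-abelian free group of finite rank. Then the large ideals $(E_p(G))_\Gamma$,
$2<p<\infty$, are exact and pairwise distinct.
\end{corollary}

\begin{proof}
Take $S=G$, $2<p'<p$ and $\mu_p<\beta<\mu_{p'}$. Then $\cC_\beta$ is an
$L^p$-representation. If the ideals for $p$ and $p'$ were equal, then
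$\cC_\beta|_\Gamma$ would be weakly contained in a sum of representations
$V\otimes\sigma|_\Gamma$ with $\sigma$ an $L^{p'}$-representation. Induce to $G$.
Since $\cC_\beta\subset\cC_\beta\otimes L^2(G/\Gamma)$, it follows that
$\cC_\beta$ is an $E_{p'}$-representation. This contradicts Proposition
\ref{obstruction} with $L=G$ and $Y$ a point.
\end{proof}

\begin{remark}
In \cite{KLQ2} exactness refers to a functor $\tau_E$ defined on all coactions.
Corollary 6.9 there asserts that if $\tau_E$ is exact, then the product of $E$
with any large ideal $E'$ generates $E\cap E'$. The analogue for $\rtimes_E$ is
false: for $SL(2,\R)$ and $2<p<\infty$ the ideal $E_p$ is exact, while
$E_pE_p\subset E_{p/2}\ne E_p$. We do not use that corollary. Its proof applies a
criterion for strongly invariant ideals to the kernel of
$C^*(G)\to C^*_{E'}(G)$. This kernel is annihilated by the regular
representation, and so it is strongly invariant only if it is zero.
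\end{remark}

\section{Limits of tensor products. Complementary series in the fibre}

All our algebras $A$ for Lie groups are obtained in one way. Let $\fv$ be a
finite dimensional real $G$-module. Suppose that $u_n(X)$, $X\in\fv$, are unitary
operators on the space $\cH_n$ of $V_n$, strongly continuous in $X$, with
\[
V_n(g)u_n(X)V_n(g)^{-1}=u_n(gX),\qquad u_n(X)^*=u_n(-X).
\]
Let $Y\subset\fv^*$ be closed and invariant, and let $e_X(y)=e^{iy(X)}$ for
$y\in Y$. For $h\in L^1(\fv)$ put
\[
a_n(h)=\int h(X)u_n(X)\,dX,\qquad a_\infty(h)=\int h(X)e_X\,dX .
\]
The families $(a_n(h))_{n\le\infty}$ generate a $C^*$-subalgebra $A(\fv)$ of
$\prod_n\mathcal B(\cH_n)\oplus C_0(Y)$. The action of $G$ on $A(\fv)$ is
continuous, because the action on $L^1(\fv)$ is. We set $\pi_n(a)=a_n$ and
$q(a)=a_\infty$. The map $q$ is onto, since Fourier transforms are dense in
$C_0(Y)$. In what follows $\Pi$ denotes the action of functions by
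multiplication.

\medskip
Suppose first that $G$ has real rank at least two. Choose a simple restricted
root $\alpha$ such that $2\alpha$ is not a root. Let $Q$ and $\bar Q$ be the
opposite parabolic subgroups whose common Levi factor $L$ has the restricted
roots $\pm\alpha$. The corresponding root spaces generate a normal subgroup $S$ of
$L$ with $\fs=\mathfrak{so}(k,1)$, $k\ge2$. Since $\fg$ is simple, some root other
than $\pm\alpha$ is not orthogonal to $\alpha$. Hence
\begin{equation}\label{strict}
\rho_S<\rho_G .
\end{equation}
The group $L$ acts by isometries on the hyperbolic space $S/K_S$, so
$(\cC_\beta,S)$ extends to a representation $(\cC_\beta,L)$.

\begin{proposition}\label{higher}
Let $0<\beta<\rho_S$. The covariant representation $\Ind_L^G\cC_\beta$ of
$C_0(G/L)$ is a limit of tensor products $V_n\otimes\sigma_n$, where the
$\sigma_n$ are $L^p$-representations for all $p>2\rho_S/\beta$.
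\end{proposition}

\begin{proof}
Choose $Z\in\fp$ with centralizer $L$ and put $\lambda=(Z,\cdot)$. The coadjoint
orbit $Y\cong G/L$ of $\lambda$ is closed, and $\lambda$ defines unitary
characters $e^{in\lambda}$ of $Q$ and $\bar Q$. Let
\[
V_n=\Ind_Q^Ge^{in\lambda},\qquad
\sigma_n=\Ind_{\bar Q}^G(\cC_\beta\otimes e^{-in\lambda}),\qquad
u_n(X)=V_n(\exp(X/n)),
\]
with $\fv=\fg$. The open orbit $G/L$ has full measure in $G/Q\times G/\bar Q$. So
restriction of functions on $G\times G$ to the diagonal identifies
$V_n\otimes\sigma_n$ with $\Ind_L^G\cC_\beta$; this is Mackey's tensor product
theorem. For large $n$ write $\exp(-\Ad(g)^{-1}X/n)=\bar u_nq_n$, with $\bar u_n$
in the unipotent radical of $\bar Q$ and $q_n\in Q$. If $\xi$ is a continuous
section, then
\[
((u_n(X)\otimes1)\xi)(g)=(\delta_Q^{1/2}e^{in\lambda})(q_n)^{-1}\xi(g\bar u_n)
\longrightarrow e^{i\lambda(\Ad(g)^{-1}X)}\xi(g),
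\]
where $\delta_Q$ is the modular character. All these sections have the same norm,
so $u_n(X)\otimes1\to\Pi(e_X)$ strongly. Hence $a_n\otimes1\to\Pi(a_\infty)$
strongly for all $a\in A(\fg)$, and \eqref{limit} holds with $\xi_n=\xi$.

Let $\rho$ and $\rho_L$ be the half sums of positive restricted roots of $G$ and
$L$, and put $c=1-\beta/\rho_S$. By induction in stages, the $K$-finite
coefficients of $\sigma_n$ are bounded by multiples of the spherical function of
$G$ with real parameter $c\rho_L$. Now $\rho_L=\frac12(\rho-s_\alpha\rho)$ lies in
the convex hull of the Weyl orbit of $\rho$. So at $\exp X$, with $X$ in the
positive chamber, this spherical function is at most
$C(1+|X|)^Ce^{-(1-c)\rho(X)}$ \cite[Ch.~VII]{Kn}. It is in $L^p(G)$ if
$(1-c)p>2$.
\end{proof}

Next let $G$ be locally isomorphic to $G_0=SO_0(r,1)$, $r\ge4$ (Case $\R$), or to
$G_0=SU(r,1)$, $r\ge2$ (Case $\C$). Then $G$ covers $G_0/Z_0$ for some central
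subgroup $Z_0$. Consider the symplectic $G_0$-module
\[
\fw=\begin{cases}\R^{r,1}\otimes\R^2&\text{Case }\R\\
\C^{r,1}&\text{Case }\C .\end{cases}
\]
Let $Y_0\subset\fw/Z_0$ consist of the pairs of vectors spanning a positive
definite plane in Case $\R$, and of the vectors spanning a positive line in Case
$\C$. Taking the span maps $Y_0$ onto $G/L$, where $L$ is the stabilizer of a
standard positive plane or line. Let $S$ be the identity component of its
pointwise stabilizer, so that $\fs=\mathfrak{so}(r-2,1)$ or
$\mathfrak{su}(r-1,1)$. Normalize $H_0$ to have the eigenvalues $0,\pm1$ on $\fw$.
In both cases $\rho_G=\rho_S+1$.

\begin{proposition}\label{weil}
Let $0<\beta<\rho_G$. The covariant representation
$L^2(\fw/Z_0)\otimes(\cC_\beta,G)$ of $C_0(\fw/Z_0)$ is a limit of tensor products
$V_n\otimes\sigma_n$, where the $\sigma_n$ are $L^p$-representations whenever
$\mu_p<\beta+1$. Its fibre, restricted to $S$, is a multiple of
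$(\cC_\beta,G)|_S$.
\end{proposition}

\begin{proof}
The last assertion holds since $S$ acts trivially on the preimage in $Y_0$ of the
base point of $G/L$.

Let $\Omega$ be the symplectic form, $W(X)$ the Weyl operators, and $\omega$ the
Weil representation \cite{Fo}; the metaplectic cover splits over $G_0$. The Wigner
transform identifies $\omega\otimes\bar\omega$ with the natural representation on
$L^2(\fw)$. The operators $W(X)\otimes1$ and $1\otimes\overline{W(X)}$ become
\[
F(w)\mapsto e^{\pm i\Omega(X,w)}F(w-X/2).
\]
Let $\delta_nF(w)=n^{-\dim\fw/2}F(w/n)$. This unitary operator commutes with
$G_0$. Put $u_n(X)=W(X/n)$ and $e_X=e^{i\Omega(X,\cdot)}$. Then, strongly,
\begin{equation}\label{two}
\delta_n^{-1}(u_n(X)\otimes1)\delta_n\to\Pi(e_X),\qquad
\delta_n^{-1}(1\otimes\overline{u_n(X)})\delta_n\to\Pi(e_{-X}).
\end{equation}
For $z\in Z_0$ let $T_n(z)=\delta_n^{-1}(\omega(z)\otimes1)\delta_n$. By
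\eqref{two}, a weak cluster point $T$ of this sequence satisfies both
$T\Pi(e_X)=\Pi(e_{zX})T$ and $T\Pi(e_X)=\Pi(e_X)T$. Hence $T_n(z)\to0$ weakly if
$z\ne1$.

Let $P=|Z_0|^{-1}\sum_z\omega(z)$, and let $\omega^{Z_0}$ be the representation of
$G$ on the range of $P$. We take
\[
A=A(\fw)^{Z_0},\qquad V_n=\omega^{Z_0},\qquad
\sigma_n=\bar\omega^{Z_0}\otimes\cC_\beta,\qquad
\xi_n=|Z_0|^{1/2}(P\otimes1)\delta_n\xi .
\]
Here $\xi\in L^2(\fw)^{Z_0}\otimes\cC_\beta$, so $\xi_n$ does lie in the space of
$V_n\otimes\sigma_n$. The inner product on the left of \eqref{limit} equals
\[
\sum_{z\in Z_0}\la T_n(z)\,\delta_n^{-1}(a_n\otimes1)\delta_n\,U(g)\xi,\xi\ra .
\]
Only $z=1$ contributes to the limit, and \eqref{limit} follows from \eqref{two}.

In a suitable Schr\"odinger model $g_t$ acts by dilating two of the coordinates
by $e^t$. So the coefficients of $\omega$ for Schwartz functions are $O(e^{-t})$ on
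$Kg_tK$. On a dense subspace those of $\sigma_n$ are therefore
$O(e^{-(\beta+1)t})$, and they lie in $L^p(G)$ if $(\beta+1)p>2\rho_G$.
\end{proof}

\section{Complementary series of $Sp(r,1)$ and $F_{4(-20)}$ with large
$M$-types}

These groups have a gap in their spherical complementary series, so we use
non-spherical ones. Let $MAN$ be a minimal parabolic subgroup, where
$A=\{g_t\}$ and $\ad H_0$ has the eigenvalues $0,\pm1,\pm2$. We use the standard
coordinates $\epsilon_j$ for the root systems $C_{r+1}$ and $F_4$, arranged so that
the real root is $\epsilon_1+\epsilon_2$ and $\epsilon_1$ respectively. Choose $Z$
in the Cartan subalgebra of $M$ so that, for $\lambda=(Z,\cdot)$, the weight
$i\lambda$ is
\[
\begin{cases}2(\epsilon_3+\dots+\epsilon_{r+1})&\text{for }Sp(r,1),\ r\ge2\\
\epsilon_2&\text{for }F_{4(-20)}.\end{cases}
\]
The centralizer of $Z$ is a commuting product $L=ST$ with $T\subset M$, where
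\[
(\fs,T,\rho_S)=\begin{cases}(\mathfrak{so}(4,1),\ U(r-1),\ 3)\\
(\mathfrak{so}(6,1),\ U(1),\ 5).\end{cases}
\]
In both cases $K_S$ is semisimple. The form $i\lambda$ is the differential of a
character $\chi$ of $L$, trivial on $S$. The center of $Sp(r,1)$ acts trivially in
all the representations of $G$ below, so the adjoint group is also covered.

Take the irreducible $K$-module in which the top eigenspace of $-iZ$ is a line
$\C\mathbf e$ transforming by $\chi$ under $K\cap L$, with $\|\mathbf e\|=1$. The
vector $\mathbf e^{\otimes n}$ generates an irreducible $M$-module $\tau_n$ of
highest weight $in\lambda$. For $0<\beta<\rho_S$ put
\[
\mu=\rho_G-\rho_S+\beta .
\]
Let $I_{n,\beta}$ be the principal series on the functions satisfying
$f(xmg_tu)=e^{-\mu t}\tau_n(m)^{-1}f(x)$ for $m\in M$, $u\in N$. The next lemma
can also be read off from the unitary duals \cite{BS,BB}.

\begin{lemma}\label{unitary}
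For all large $n$ and $0<\beta<\rho_S$, the representation $I_{n,\beta}$ is
irreducible and unitarizable. It is an $L^p$-representation if $\mu_p<\mu$.
\end{lemma}

\begin{proof}
Put $s=(\rho_S-\beta)/2$. The infinitesimal character is
\[
\gamma=\begin{cases}(s+\frac12,\ s-\frac12,\ 2n+r-1,\dots,2n+1)\\[2pt]
(s,\ n+\frac52,\ \frac32,\ \frac12).\end{cases}
\]
We use three standard facts; see \cite[IV.4.13]{BW} and \cite[Chs.~XIV, XVI]{Kn}.
At $s=0$ a reducible principal series is a sum of limits of discrete series, so
its infinitesimal character is integral. For $s>0$, a composition factor other
than the Langlands quotient is either a discrete series or a constituent of a
principal series with parameter $s'$, where $0\le s'<s$. Finally, $\tau_n$ is fixed
by the restricted Weyl group, so irreducibility on $0\le s<\rho_S/2$ implies
unitarizability on this interval.

Our $\gamma$ is not integral at $s=0$, and it is nowhere regular integral on the
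interval. So we only have to exclude a parameter $s'<s$.

For $Sp(r,1)$, $\gamma$ would be conjugate to $(s'+j,s'-j,k_1,\dots,k_{r-1})$,
where $2j$ and the $k_i$ are positive integers. Since $s<\frac32$, the numbers
$|s\pm\frac12|$ are not both positive integers. If just one of them occurred among
the $k_i$, then $s'$ would be large. Hence they form the first two coordinates up
to sign, so $s'=\frac12$ and $j=s=1$. But then the center of $Sp(r,1)$ acts
non-trivially on this principal series.

For $F_4$, the number $s'$ is the inner product of $\gamma$ with a short root. For
$n\ge7$ this leaves $s'\in\{\frac12,\frac32\}$. The other three coordinates of
$\gamma$ must then be regular integral for $M=\mathrm{Spin}(7)$. Integrality forces
$s=\frac32$ and $s'=\frac12$, but $(n+\frac52,\frac32,\frac32)$ is singular.

The $K$-finite coefficients of $I_{n,\beta}$ are bounded by multiples of the
spherical function $\varphi_\mu$ of $G$. This gives the last assertion.
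\end{proof}

Let $\zeta(kg_tu)=\la k^{-1}\mathbf e,\mathbf e\ra$ for $k\in K$, $u\in N$. Pairing
with $\mathbf e^{\otimes n}$ realizes $I_{n,\beta}$ in scalar functions on $G$. Let
$v_n$ be a unit vector proportional to $e^{-\mu H}\zeta^n$, and put
$F_{n,\beta}(g)=\la I_{n,\beta}(g)v_n,v_n\ra$. The $K$-type of $v_n$ has a
one-dimensional top eigenspace for $-iZ$. So it contains $\tau_n$ once, and it
occurs once in $I_{n,\beta}$. It follows that
\begin{equation}\label{coefficient}
F_{n,\beta}(g)=\frac{\int_Ke^{-\mu H(g^{-1}k)}\zeta(g^{-1}k)^n\,
\overline{\zeta(k)}^{\,n}\,dk}{\int_K|\zeta(k)|^{2n}\,dk}.
\end{equation}

\begin{lemma}\label{local}
We have $\|(I_{n,\beta}(X)-in\lambda(X))v_n\|\le C\sqrt n\,|X|$ for $X\in\fg$.
Moreover, for every $j$ and uniformly for $g$ in a compact set,
\[
|F_{n,\beta}(g)|\le C_j\bigl(1+\sqrt n\,|\lambda\circ\Ad(g)-\lambda|\bigr)^{-j}.
\]
\end{lemma}

\begin{proof}
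Write $\tilde X=X-in\lambda(X)$, and let $(X_i)$ be an orthonormal basis of $\fg$.
In terms of the Casimir elements of $G$ and $K$,
\[
-\sum_i\tilde X_i^2=-\Omega_G+2\Omega_K+2inZ+n^2|Z|^2 .
\]
Let $U_j(\fg)$ be the standard filtration of the enveloping algebra. The weights
occurring in $U_j(\fg)v_n$, and the highest weights of the $K$-types which it
meets, are within a bounded distance of $in\lambda$. So on this space both Casimir
elements are $n^2|Z|^2+O(n)$, and $Z=in|Z|^2+O(1)$. The terms in $n^2$ cancel. Thus
$\|\tilde Xu\|\le C_j\sqrt n\,|X|\,\|u\|$ for $u\in U_j(\fg)v_n$. The second
estimate follows by applying $j$ times the identity
\[
in\bigl(\lambda(\Ad(g)X)-\lambda(X)\bigr)\la gu,u'\ra
=\la g\tilde Xu,u'\ra+\la gu,(\Ad(g)X)^{\sim}u'\ra .\qedhere
\]
\end{proof}

Let $\fw=\fl^\perp\subset\fg$, with the symplectic form
$\Omega(X,Y)=\lambda([X,Y])$. The quadratic form $\mathsf q(X)=(|\ad Z|X,X)$ is
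positive, $K_S$-invariant and compatible with $\Omega$. Let $W(Y)$ be the Weyl
operators of $\fw$, and $\omega$ the Weil representation of $S$. Let $f_0$ be the
vacuum vector, for which $\la W(Y)f_0,f_0\ra=e^{-\mathsf q(Y)/4}$. As $K_S$ is
semisimple, the metaplectic cover splits over $S$, and $K_S$ fixes $f_0$.

\begin{lemma}\label{contraction}
For $l\in S$ and $Y\in\fw$,
\[
\lim_{n\to\infty}F_{n,\beta}(\exp(Y/\sqrt n)\,l)
=\la W(Y)\omega(l)f_0,f_0\ra\,\varphi_\beta(l).
\]
\end{lemma}

\begin{proof}
The differential of $\zeta$ at $1$ is $-i\lambda$, which vanishes on $\fw$. So
$f(X)=\lim\zeta(\exp(X/\sqrt n))^n$ exists for $X\in\fw$. By the
Campbell--Hausdorff formula,
\begin{equation}\label{BCH}
\zeta\bigl(\exp(-Y/\sqrt n)\exp(X/\sqrt n)\bigr)^n\to
e^{i\Omega(Y,X)/2}f(X-Y)=:(W_1(Y)f)(X).
\end{equation}
Decompose $\fw=\fw_-+\fw_0+\fw_+$ according to the sign of $\ad H_0$. Since $\zeta$
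is right $N$-invariant, $f$ satisfies
\[
f(X+X')=e^{i\Omega(X,X')/2}f(X),\qquad X'\in\fw_+ .
\]
Let $\mathcal F$ be the Hilbert space of functions with this property which are
square integrable on $\fw/\fw_+$. On $\fw\cap\fk$ we have
$f(X)=e^{-\|X\mathbf e\|^2/2}=e^{-\mathsf q(X)/4}$. Using
$\Omega(X_-,\theta X_-)=0$ we deduce
\[
f(X_-+X_0)=e^{-\mathsf q(X_-)/2-\mathsf q(X_0)/4},
\qquad X_-\in\fw_-,\ X_0\in\fw_0 .
\]
On $\mathcal F=L^2(\fw_-)\otimes L^2(\fw_0)$, the operators $W_1$ give the
Schr\"odinger representation of $\fw_-+\fw_+$ in the first factor, and the twisted
left regular representation of $\fw_0$ in the second. A Gaussian integration gives
$\la W_1(Y)f,f\ra=e^{-\mathsf q(Y)/4}\|f\|^2$. By the Stone--von Neumann theorem we
may therefore write $W_1=W\otimes1$ and $f=f_0\otimes f_1$. We let $S$ act on
$\mathcal F$ by $\omega_1=\omega\otimes1$.

For $y\in AN_S$ define a unitary operator on $\mathcal F$ by
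\[
R(y)h=e^{-(\rho_G-\rho_S)H(y)}\,h\circ\Ad(y).
\]
We claim that $R(y)=\omega_1(y)^{-1}$. First,
$R(y)W_1(\Ad(y)Y)=W_1(Y)R(y)$. Next, the commutant of $W_1$ is generated by the
twisted right translations $h(X)\mapsto e^{i\Omega(Y,X)/2}h(X+Y)$ with
$Y\in\fw_0+\fw_+$. These depend only on $Y$ modulo $\fw_+$, and $\Ad(y)$ is trivial
on $(\fw_0+\fw_+)/\fw_+$. So they commute with $R(y)$. Hence $R(y)\omega_1(y)$ is a
unitary character of $AN_S$. It is trivial on the commutator subgroup $N_S$. It is
trivial on $A$, since $\la R(g_t)f,f\ra$ and $\la\omega_1(g_t)f,f\ra$ are both
positive. This proves the claim.

We now apply Laplace's method to \eqref{coefficient}. The integrands are right
$T$-invariant. We have $|\zeta(k)|=1$ only on $K\cap L$, and
$|\zeta(\exp X)|\le e^{-c|X|^2}$ for small $X\in\fw\cap\fk$. So we may substitute
$k=k_0\exp(X/\sqrt n)$, with $k_0\in K_S$ and $X\in\fw\cap\fk\cong\fw/\fw_+$, and
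use dominated convergence. Write $l^{-1}k_0=k_1y$ with $k_1\in K_S$, $y\in AN_S$,
and put $Y'=\Ad(k_0)^{-1}Y$. For $g=\exp(Y/\sqrt n)\,l$ we get
\[
g^{-1}k=k_1\exp(-\Ad(y)Y'/\sqrt n)\exp(\Ad(y)X/\sqrt n)\,y .
\]
By \eqref{BCH} the limit of \eqref{coefficient} is
\[
\|f\|^{-2}\int_{K_S}e^{-\beta H(l^{-1}k_0)}\la W_1(Y')R(y)f,f\ra\,dk_0 .
\]
Here $R(y)=\omega_1(k_0^{-1}lk_1)$, and $K_S$ fixes $f$. So the inner product equals
$\la W_1(Y)\omega_1(l)f,f\ra$ for every $k_0$, and the lemma follows.
\end{proof}

\begin{proposition}\label{kazhdan}
Let $0<\beta,\beta'<\rho_S$. Let $b$ be the representation of $L$, trivial on $T$,
with a cyclic vector $u$ whose coefficient on $S$ is
$\varphi_{\beta'}\varphi_\beta$. Then the covariant representation $\Ind_L^Gb$ of
$C_0(G/L)$ is a limit of the tensor products of $V_n=I_{n,\beta'}$ and
$\sigma_n=\overline{I_{n,\beta}}$.
\end{proposition}

\begin{proof}
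Put $\psi_n=F_{n,\beta'}\overline{F_{n,\beta}}$, $\psi=\la b(\cdot)u,u\ra$ and
$2d=\dim\fw$. On compact sets, $|\lambda\circ\Ad(g)-\lambda|$ is comparable to the
distance from $g$ to $L$. So by Lemma \ref{local} the functions $n^d|F_{n,\beta}|$
are bounded in $L^1_{\mathrm{loc}}(G)$. The same lemma allows dominated convergence
in the coordinates $g=\exp(Y/\sqrt n)\,l$. The function $\psi_n$ is right
$T$-invariant. The integral $\int_\fw|\la W(Y)\omega(l)f_0,f_0\ra|^2dY$ does not
depend on $l$, by the orthogonality relations for $W$. Hence Lemma
\ref{contraction} gives a constant $c>0$ such that
\begin{equation}\label{measure}
cn^d\int_Gh(g)\psi_n(g)\,dg\to\int_Lh(l)\psi(l)\,dl,\qquad h\in C_c(G).
\end{equation}

We use the algebra $A(\fg)$, with $u_n(X)=V_n(\exp(X/n))$ and with the closed orbit
$G/L$ of $\lambda$. Denote by $v_n'$ and $v_n$ the distinguished vectors of
$I_{n,\beta'}$ and $I_{n,\beta}$. For $h\in C_c(G)$ put
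\[
\xi(x)=\int_Lh(xl)b(l)u\,dl,\qquad
\xi_n=(cn^d)^{1/2}\int_Gh(x)\,V_n(x)v'_n\otimes\sigma_n(x)\bar v_n\,dx .
\]
The vectors $\xi$ are dense in $\Ind_L^Gb$. Let $w_n=u_n(X_1)\cdots u_n(X_j)$ and
$e=e_{X_1}\cdots e_{X_j}$. By the first part of Lemma \ref{local},
\[
w_nV_n(x)v'_n=e(xL)V_n(x)v'_n+O(n^{-1/2})
\]
locally uniformly in $x$. Since $n^d|F_{n,\beta}|$ is locally bounded in $L^1$, the
number $\la(w_nV_n(g)\otimes\sigma_n(g))\xi_n,\xi_n\ra$ equals
\[
cn^d\int_G\int_G\overline{h(x)}\,h(g^{-1}xz)\,e(xzL)\,\psi_n(z)\,dz\,dx
+O(n^{-1/2}).
\]
By \eqref{measure} this tends to $\la\Pi(e)U(g)\xi,\xi\ra$. The case $j=0$, $g=1$
shows that $(\xi_n)$ is bounded. Integrating in $X_1,\dots,X_j$ we obtain
\eqref{limit} on a dense subalgebra of $A(\fg)$, and hence on all of it.
\end{proof}

\section{Exactness of the $L^p$-crossed products of a simple Lie group}

We can now state and prove the main result.

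\begin{theorem}\label{main}
Let $G$ be a connected non-compact simple Lie group with finite center.

\noindent{\rm A.)} If $G$ is locally isomorphic to $SL(2,\R)$ or $SL(2,\C)$, then
$\rtimes_E$ is exact for every large ideal $E$ of $B(G)$.

\noindent{\rm B.)} In all other cases $\rtimes_{E_p}$ is not exact for any
$2<p<\infty$.
\end{theorem}

\begin{proof}
Part A is Theorem \ref{sl2} with $\Gamma=G$. For part B, by Lemma \ref{criterion},
it suffices to find a limit of tensor products $V_n\otimes\sigma_n$, with
$L^p$-representations $\sigma_n$, whose fibre satisfies the hypothesis of
Proposition \ref{obstruction}. Note that $0<\mu_p<\rho_G$.

\emph{Real rank at least two.} By \eqref{strict} we can choose
\[
2\rho_S/p<\beta<\min(\mu_p,\rho_S).
\]
We use Proposition \ref{higher}. The fibre is $\cC_\beta$, and its spherical vector
has the required property by \eqref{spherical}.

In real rank one we choose instead
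\begin{equation}\label{choice}
\max(0,\ \mu_p-\rho_G+\rho_S)<\beta<\min(\mu_p,\rho_S).
\end{equation}
This is possible since $0<\rho_S<\rho_G$ and $0<\mu_p<\rho_G$.

\emph{$\fg=\mathfrak{so}(r,1)$, $r\ge4$, or $\mathfrak{su}(r,1)$, $r\ge2$.} Here
\eqref{choice} gives $\mu_p<\beta+1$, and we use Proposition \ref{weil}. The
spherical vector of $(\cC_\beta,G)$ has the required property, by
\eqref{spherical} applied to $G$.

\emph{$\fg=\mathfrak{sp}(r,1)$, $r\ge2$, or $\mathfrak f_{4(-20)}$.} Choose
$\beta'>0$ with $\beta+\beta'<\min(\mu_p,\rho_S)$, and use Proposition
\ref{kazhdan}. The $\sigma_n$ are $L^p$-representations by \eqref{choice} and Lemma
\ref{unitary}. The vector $u$ is $K_S$-fixed, and
$\la b(g_t)u,u\ra\ge e^{-(\beta+\beta')t}$.

The only other non-compact simple Lie algebras are
$\mathfrak{so}(2,1)\cong\mathfrak{sl}(2,\R)$ and
$\mathfrak{so}(3,1)\cong\mathfrak{sl}(2,\C)$.
\end{proof}

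All the inequalities used here are strict. So in case B the proof also shows that,
for small $\varepsilon>0$, no large ideal between $E_p$ and $E_{p+\varepsilon}$ is
exact. This applies in particular to the ideal $\bigcap_{p'>p}E_{p'}$ of the
$L^{p+}$-representations considered in \cite{SW,LS}.

\section{An explicit non-exact sequence for groups containing a free group}

For a discrete group, exactness of $\rtimes_E$ can be tested on trivial actions
\cite[Corollary 2.13]{ABES}. We give a test sequence of this kind which is not
preserved by $\rtimes_{E_p}$.

Fix $2<p<\infty$. For all large integers $d$ there is an even integer $m$ with
\begin{equation}\label{md}
(\sqrt d/4)^p\le md<(\sqrt d/3)^p,\qquad m,d\ge256 .
\end{equation}
We fix such a pair. Let $\Lambda=(\Z/d)*F_m$, with a generator $z$ of order $d$ and
free generators $w_j$, $j\in J=\{\pm1,\dots,\pm m/2\}$.

\begin{theorem}\label{free}
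Let $\Gamma$ be a discrete group containing a non-abelian free group. Then
$\rtimes_{E_p}$ is not exact. More precisely, it does not preserve the exactness of
\[
0\to I\to C^*(\Lambda)\xrightarrow{\ q\ }C^*_r(\Lambda)\to0,
\]
where $\Gamma$ acts trivially.
\end{theorem}

\begin{proof}
Let $P_c$, $c\in\Z/d$, be the spectral projections of $z$. Let
$\Sigma=J\times\Z/d$, and for $s=(j,c)$ put
\[
s^{-1}=(-j,c),\qquad T_s=w_jP_cw_{-j}^{-1},\qquad R_s=T_sT_s^*=w_jP_cw_j^{-1}.
\]
The $T_s$ are partial isometries, $T_s^*=T_{s^{-1}}$, and $\sum_sR_s=m$. Identify
$\Sigma$ with the set of generators and their inverses in a free subgroup
$F\subset\Gamma$ of rank $md/2$. Consider
\[
x=\sum_{s\in\Sigma}T_s\,s\in C_c(\Gamma,C^*(\Lambda)).
\]
We shall show that $\|q\circ x\|_{E_p}\le m/2+2$, while some state of
$C^*(\Lambda)\rtimes_{E_p}\Gamma$ vanishes on $I\rtimes_{E_p}\Gamma$ and takes the
value $m$ at $x$. This will prove the theorem.

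\medskip
We first record two estimates in $C^*_r(\Lambda)$:
\begin{equation}\label{tree}
\Bigl\|\sum_sR_s\otimes\bar R_s\Bigr\|_{\min}\le\bigl(1+\sqrt{m/d}\,\bigr)^2,
\qquad\|R_sR_t\|\le\frac2{\sqrt d}\quad(s\ne t).
\end{equation}
The elements $z_j=w_jzw_j^{-1}$ generate a free product of $m$ copies of $\Z/d$. Let
$Q_j=d^{-1}\sum_kz_j^k$. In the regular representation of this free product,
$d\sum_jQ_j=\partial^*\partial$, where $\partial$ is the incidence operator between
group elements and cosets of the factors. The incidence graph is the
$(m,d)$-biregular tree, so $\|\partial\|=\sqrt{m-1}+\sqrt{d-1}$. Since
$\sum_cR_{(j,c)}\otimes\bar R_{(j,c)}=d^{-1}\sum_kz_j^k\otimes\bar z_j^k$, the first
estimate follows. If $s$ and $t$ have the same index $j$, then $R_sR_t=0$.
Otherwise the same computation for two factors, twisted by a character, gives
$1+\|R_sR_t\|=\|R_s+R_t\|\le1+2/\sqrt d$.

\medskip
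Now let $\pi$ and $V$ be commuting representations of $C_r^*(\Lambda)$ and $\Gamma$,
and let $\sigma$ be an $L^p$-representation of $\Gamma$. Put $a_s=\pi(T_s)V(s)$, and
$a_g=a_{s_1}\cdots a_{s_k}$ for a reduced word $g=s_1\cdots s_k$ in $F$. Let
\[
y_k=\sum_{|g|=k}a_g\otimes\sigma(g).
\]
We must estimate the self-adjoint operator $y=y_1$. From $\sum_sR_s=m$ and
$R_sT_s=T_s$ we get $y^2=y_2+m$ and $yy_k=y_{k+1}+(m-1)y_{k-1}$ for $k\ge2$. Hence,
for small $u\in\C$,
\begin{equation}\label{generating}
\sum_{k\ge0}y_ku^k=(1-u^2)\bigl(1-uy+(m-1)u^2\bigr)^{-1}.
\end{equation}
The operators $b_s=a_s\otimes\bar a_s$ are partial isometries. So by \eqref{tree},
\[
\Bigl\|\sum b_s\Bigr\|=\Bigl\|\sum b_s(b_s^*b_s)\Bigr\|
\le\Bigl\|\sum b_sb_s^*\Bigr\|^{1/2}\Bigl\|\sum b_s^*b_s\Bigr\|^{1/2}
\le\bigl(1+\sqrt{m/d}\,\bigr)^2 .
\]
For unit vectors $v,v'$ it follows that
\[
\sum_{|g|=k}|\la a_gv,v'\ra|^2
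\le\Bigl\la\Bigl(\sum b_s\Bigr)^k(v\otimes\bar v),v'\otimes\bar v'\Bigr\ra
\le\bigl(1+\sqrt{m/d}\,\bigr)^{2k}.
\]
Let $\xi\in\cD$ and $\eta\in\cD'$. There are at most $(md)^k$ words of length $k$.
On this set the $\ell^2$-norm of $\la\sigma(\cdot)\xi,\eta\ra$ is therefore at most
$C(md)^{k(1/2-1/p)}$. By \eqref{md},
\[
\bigl(1+\sqrt{m/d}\,\bigr)(md)^{1/2-1/p}\le4\sqrt m+\frac{4m}{\sqrt d}\le\frac m2 .
\]
The Cauchy--Schwarz inequality now gives
$|\la y_k(v\otimes\xi),v'\otimes\eta\ra|\le C(m/2)^k$. Thus these matrix entries of
\eqref{generating} are holomorphic for $|u|<2/m$. The map $t=u^{-1}+(m-1)u$ takes
the punctured disc conformally onto the exterior of an ellipse with real semi-axis
less than $m/2+2$. Lemma \ref{stieltjes} gives $\|y\|\le m/2+2$.

\medskip
It remains to construct the state. The group $\Lambda$ is residually finite. Choose
a decreasing sequence of normal subgroups $\Lambda_n$ of finite index with trivial
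intersection. Let $\pi_n$ be the representation on $\cH_n=\ell^2(\Lambda/\Lambda_n)$,
and $\tr_n$ the normalized trace. Then $\tr_n\circ\,\pi_n$ converges to the canonical
trace $\tau$, which vanishes on $I$.

For $s\ne t$ let $e_{s,t}\le\pi_n(R_s)$ be the spectral projection of
$\pi_n(R_sR_tR_s)$ for the interval $(9/d,1]$. By \eqref{tree},
$\tr_ne_{s,t}\to0$. Put
\[
R'_s=\pi_n(R_s)-\bigvee_{t\ne s}e_{s,t},\qquad T'_s=R'_s\,\pi_n(T_s)\,R'_{s^{-1}} .
\]
Then $(T'_s)^*=T'_{s^{-1}}$, and $\|R'_tR'_s\|\le3/\sqrt d$ for $s\ne t$. Also
$T'_s-\pi_n(T_s)\to0$ in the $L^2$-norm of $\tr_n$. Define
$\Phi_n(g)=T'_{s_1}\cdots T'_{s_k}$ for a reduced word $g=s_1\cdots s_k$, and
$\Phi_n=0$ outside $F$. On each cyclic factor of $F$ this function is positive
definite, by the dilation theorem of Sz.-Nagy. By Bo\.zejko's theorem \cite{Bo}, a
free product of unital operator valued positive definite functions is positive
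definite. So $\Phi_n$ is positive definite on $\Gamma$.

Let $\bar\sigma_n$ be the minimal unitary dilation of $\Phi_n$, and $\sigma_n$ its
complex conjugate. We have $\|\Phi_n(g)\|\le(3/\sqrt d)^{|g|-1}$ on $F$, and by
\eqref{md} this function is in $\ell^p(F)$. The translates of $\cH_n$ span a dense
subspace of the dilation. Hence $\sigma_n$ is an $L^p$-representation.

Let $(e_i)$ be an orthonormal basis of $\cH_n$. The vector
$(\dim\cH_n)^{-1/2}\sum_ie_i\otimes\bar e_i$ defines a state $\omega_n$ of
$C^*(\Lambda)\rtimes_{E_p}\Gamma$ in the representation
$(\pi_n\otimes1,1\otimes\sigma_n)$, with
\[
\omega_n(a\,g)=\tr_n\bigl(\pi_n(a)\Phi_n(g)^*\bigr).
\]
Let $\omega$ be a weak$^*$ cluster point. Then $\omega(a^*a)=\tau(a^*a)=0$ for
$a\in I$, so $\omega$ vanishes on $I\rtimes_{E_p}\Gamma$. Finally
\[
\omega(x)=\lim_n\sum_s\tr_n\bigl(\pi_n(T_s)(T'_s)^*\bigr)=\sum_s\tau(R_s)=m .
\qedhere
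\]
\end{proof}

Thus for a lattice $\Gamma$ in $SL(2,\R)$ the $\ell^p$-representations of $\Gamma$
give a non-exact functor, while the restrictions to $\Gamma$ of the
$L^p$-representations of $SL(2,\R)$ give an exact one.

\end{document}
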